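\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\pf{\medskip\noindent{\bf Proof. }}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\K{{\mathcal K}}
\def\n{{\bf n}}
\def\dd{{\mathsf d}}
\def\eps{\varepsilon}

\begin{document}
\title{\Large\bf Optimal boundary regularity for the fractional\\
kinetic Fokker--Planck equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the regularity up to the boundary for the equation
$\partial_tf+v\cdot\nabla_xf+(-\Delta_v)^{\alpha/2}f=h$ with inflow data in a
bounded $C^{1,1}$ domain. If $\alpha>1$, or if the domain is convex, solutions
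are H\"older continuous of order $\alpha/(2+\alpha)$ in the kinetic distance,
and there is no domain in which this exponent can be increased. For $\alpha=1$
the decay rate at a grazing point is an explicit function of the curvature and
the velocity. For $\alpha<1$ continuity up to the boundary fails in every smooth
non-convex domain. The proofs use test functions built from an explicit
half-space solution.
\end{abstract}

\section{Introduction}

The density of a particle whose velocity is a rotationally invariant
$\alpha$-stable process, $0<\alpha<2$, evolves under the operator
$\partial_t+v\cdot\nabla_x+(-\Delta_v)^{\alpha/2}$. This operator is local in the
position $x$ and non-local in the velocity $v$. It is the standard linear model
for the Boltzmann equation without angular cutoff. Let $D\subset\R^d$, $d\ge2$,
be a bounded $C^{1,1}$ domain (open and connected) with outer normal $\n$. The
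inflow problem is
\begin{equation}\label{eq}
\begin{cases}
\partial_tf+v\cdot\nabla_xf+(-\Delta_v)^{\alpha/2}f=h
 &\text{in }(0,\infty)\times D\times\R^d,\\
f=g&\text{on }(0,\infty)\times\Gamma_-,
\end{cases}
\end{equation}
where $\Gamma_-:=\{(x,v)\in\partial D\times\R^d: v\cdot\n(x)<0\}$. Its boundary
regularity is decided at the \emph{grazing set}
$\Gamma_0:=\{(x,v)\in\partial D\times\R^d: v\cdot\n(x)=0\}$, where the transport
is tangent to the boundary.

The local equation, $\alpha=2$, is well understood. Its half-line solution
belongs to the theory of integrated Brownian motion \cite{McK,GJW}. H\"older
continuity up to the boundary was proved in \cite{HJV,HJJ}, and for rough
coefficients in \cite{Si}. The optimal kinetic exponent is $1/2$; see
\cite{HLW,Zhu,KW}. Elliptic non-local equations are also well understood; see
\cite{BGR,Gr} and the recent result of Grube and Ros-Oton \cite{GR} for general
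symmetric operators of a given order.

For equations that are both kinetic and non-local, Imbert and Silvestre
developed the interior theory \cite{IS1}, and they list its extension to bounded
domains among the open problems in \cite{IS2}. Ouyang and Silvestre \cite{OS}
obtained $L^\infty$ bounds up to the boundary. The closest work to ours is that
of Profeta and Simon \cite{PS,PS2}, who found the persistence exponent of a
one-dimensional integrated stable process. We know of no earlier result that
decides whether solutions of \eqref{eq} are continuous at the grazing set of a
curved domain, or that gives their optimal regularity.

Our aim is to answer these two questions. The answer depends on the shape of $D$
in a way that has no counterpart for $\alpha=2$.

\begin{defn}
Let $h$ be bounded and measurable. A \emph{solution} of \eqref{eq} is a bounded
continuous function $f$ on $(0,\infty)\times((D\times\R^d)\cup\Gamma_-)$ which
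equals $g$ on $(0,\infty)\times\Gamma_-$ and satisfies the equation in the sense
of distributions.
\end{defn}

Nothing is assumed at $\Gamma_0$. For $z=(t,x,v)$ and $z'=(t',x',v')$, the kinetic
distance is
$$
\dd(z,z'):=\max\big\{|t'-t|^{1/\alpha},\ |x'-x-(t'-t)v|^{1/(1+\alpha)},\ |v'-v|\big\}.
$$
We write $[g]_\beta$ for the supremum of $|g(z)-g(z')|/\dd(z,z')^\beta$ on
$(0,\infty)\times\Gamma_-$. Let $\delta$ be the signed distance to $\partial D$,
positive in $D$, and put $\n:=-\nabla\delta$ near $\partial D$. When $D$ is $C^3$
we set
$$
\kappa(x,v):=v\cdot\nabla^2\delta(x)v,\qquad
k_D:=\max\{\kappa(x,v):x\in\partial D,\ |v|\le1\}.
$$
Then $k_D\ge0$, with equality exactly when $D$ is convex. The relevant exponents are
$$
\gamma_0:=\frac{\alpha}{2+\alpha}
\qquad\text{and, when }\alpha=1,\qquad
\gamma_b:=\frac{\pi-2\arctan b}{3\pi+2\arctan b},\quad b\in\R.
$$
The two definitions agree when $\alpha=1$ and $b=0$. The function
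$b\mapsto\gamma_b$ decreases from $1$ to $0$.

\begin{thm}\label{t:main}
Let $D$ be a bounded $C^{1,1}$ domain and let $R>0$. Assume one of the following:
\begin{description}
\item{(i)} $\alpha>1$ or $D$ is convex, and $\gamma=\gamma_0$;
\item{(ii)} $\alpha=1$, $D$ is $C^3$, and $0<\gamma<\gamma_{k_DR^2}$.
\end{description}
Then for every $\beta>\gamma$ there is $C=C(\alpha,\beta,\gamma,D,R)$ such that
every solution of \eqref{eq} satisfies
$$
|f(z)-f(z')|\le C\big(\|f\|_\infty+\|h\|_\infty+[g]_\beta\big)\,\dd(z,z')^\gamma
\qquad\text{for }z,z'\in[1,\infty)\times D\times\overline{B(0,R)}.
$$
\end{thm}

Let $u_D(x,v)$ be the time-independent solution with $h=1$ and $g=0$. It is a mean
exit time; see Lemma \ref{l:u}. To describe its decay, put, for $\xi\ge0$ and
$w\in\R$,
$$
r(\xi,w):=\xi^{1/(1+\alpha)}\vee|w|,\qquad
\Theta_\gamma(\xi,w):=\begin{cases}
r(\xi,w)^\gamma,&w\ge0,\\
\xi\,r(\xi,w)^{\gamma-1-\alpha},&w<0.\end{cases}
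$$

\begin{thm}\label{t:decay}
{\rm(a)} For every $\alpha\in(0,2)$ and every bounded $C^{1,1}$ domain,
$u_D(x,0)\ge c\,\delta(x)^{\gamma_0/(1+\alpha)}$ for $x\in D$ near $\partial D$.

\noindent{\rm(b)} Let $D$ be $C^3$ and $(x_0,v_0)\in\Gamma_0$. For
$(x,v)\in D\times\R^d$ near $(x_0,v_0)$, with $w=v\cdot\n(x)$,
$$
u_D(x,v)\asymp\begin{cases}
\Theta_{\gamma_0}(\delta(x),w)&\text{if }\alpha>1,\\
\Theta_{\gamma_{\kappa(x,v)}}(\delta(x),w)&\text{if }\alpha=1,\\
w+\sqrt{w^2+\delta(x)}&\text{if }\alpha<1\text{ and }\kappa(x_0,v_0)<0.
\end{cases}
$$
\end{thm}

\begin{thm}\label{t:disc}
Let $\alpha<1$ and let $D$ be a bounded $C^3$ domain. Then $u_D$ has no limit at any
$(x_0,v_0)\in\Gamma_0$ with $\kappa(x_0,v_0)>0$. In particular, $u_D$ extends
continuously to $\overline D\times\R^d$ if and only if $D$ is convex.
\end{thm}

\begin{remark}{\rm
A continuous extension of $u_D$ vanishes on $\overline{\Gamma_-}\supset\Gamma_0$.
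Hence Theorem \ref{t:decay}(a) shows that the exponent in Theorem \ref{t:main}(i)
is optimal in every domain. Theorem \ref{t:decay}(b), applied at a point with
$|v_0|\le R$ and $\kappa(x_0,v_0)=k_DR^2$, shows that (ii) fails for
$\gamma>\gamma_{k_DR^2}$.

By Theorem \ref{t:disc}, when $\alpha<1$ the H\"older estimate of \cite{IS1} cannot
be extended to the inflow problem in non-convex domains, even for the model
kernel. For the Boltzmann equation with cutoff, continuity in convex domains and
discontinuity in non-convex ones are due to Guo \cite{Guo} and C.~Kim \cite{Kim}.
For \eqref{eq}, this dichotomy at the boundary persists exactly when the order is
below one.}
\end{remark}

The method comes from the proof by P.~Kim, Song and Vondra\v cek \cite{KSV} of the
boundary Harnack principle for subordinate Brownian motions with Gaussian
components. They take an exact half-space harmonic function from one-dimensional
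fluctuation theory and compose it with the distance to the boundary. A correction
of higher order absorbs the curvature error, and Dynkin's formula then bounds exit
times and exit probabilities of boxes. Corrections by a higher power also appear
in \cite{BBC} and are standard in the elliptic theory; see the discussion in
\cite{Gr}.

We carry out this plan in phase space. The distance $\delta$ and the normal
velocity $w$ form a one-dimensional kinetic process, in which the curvature acts
as a force $\kappa$. In time $s$ this force changes $\delta$ by about $s^2$, while
the noise changes it by about $s^{1+1/\alpha}$. This explains the threshold
$\alpha=1$. The renewal function of \cite{KSV} is replaced by an explicit function
$H_b(\delta,w)$, the potential of a negative power of the position. Such potentials
were used in \cite{PS}, and $\gamma_b/\alpha$ is the persistence exponent found
there. We prove directly everything we need about $H_b$. When $\alpha\le1$ the
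force is not of lower order, so two further devices are needed: a stopping rule
for the lower bound and, for $\alpha=1$, a second correction for the upper bound.
We do not treat rough kernels or reflecting boundary conditions.

Section 2 introduces the process and proves the interior estimate. Section 3
constructs $H_b$. The exit time estimates, which are the core of the paper, are in
Section 4. Theorems \ref{t:main}, \ref{t:disc} and \ref{t:decay} are proved in
Sections 5, 6 and 7 respectively.

The letters $c$ and $C$ stand for positive constants that may vary from line to
line, and $A\asymp B$ means $cB\le A\le CB$. We use $\wedge$ and $\vee$ for minimum
and maximum.

\section{Setting and preliminary estimates}

Let $Z$ be the L\'evy process in $\R^d$ with
$\E e^{i\theta\cdot Z_s}=e^{-s|\theta|^\alpha}$. For a starting point $z=(t,x,v)$ put
$$
V_s:=v+Z_s,\qquad X_s:=x-\int_0^sV_u\,du,\qquad Y_s:=(t-s,X_s,V_s),
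$$
and let $\tau:=\inf\{s\ge0:X_s\notin D\}$. The generator of $Y$ is
$-\partial_t-v\cdot\nabla_x-(-\Delta_v)^{\alpha/2}$, and we write
$P_s\varphi(z):=\E_z\varphi(Y_s)$.

The distance $\dd$ is symmetric and satisfies the triangle inequality, both up to
a factor depending on $\alpha$. The Galilean translations
$z\mapsto z_0\circ z:=(t_0+t,x_0+x+tv_0,v_0+v)$ preserve $\dd$ and commute with the
generator. The dilations $z\mapsto(\lambda^\alpha t,\lambda^{1+\alpha}x,\lambda v)$
multiply $\dd$ by $\lambda$ and change $Y$ only by a linear time change. Let
$Q_\lambda(z):=\{y:\dd(z,y)<\lambda\}$ and $Q_\lambda:=Q_\lambda(0)$. Started at $z$,
the process leaves $Q_\lambda(z)$ at the time
$$
\sigma_\lambda:=\lambda^\alpha\wedge\inf\{s:|Z_s|\ge\lambda\}.
$$

The vector $(\int_0^1Z_u\,du,Z_1)$ is symmetric stable in $\R^{2d}$, with exponent
$\int_0^1|u\theta_1+\theta_2|^\alpha du\asymp|\theta|^\alpha$. If its L\'evy measure
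is restricted to the unit ball, the characteristic function becomes a Schwartz
function. So this vector has a bounded density with integrable gradient. By
scaling,
\begin{equation}\label{e:tv}
|P_s\varphi(y)-P_s\varphi(y')|\le C\|\varphi\|_\infty\,s^{-1/\alpha}\,\dd(y,y')
\quad\text{if $y,y'$ have the same time coordinate.}
\end{equation}

The next lemma plays the role of \cite[Lemma 4.2]{KSV}. It also holds for $d=1$.

\begin{lemma}\label{l:mom}
Let $0<\gamma<\alpha\wedge1$, and let $a=2$ or $\alpha<a\le1$. For bounded stopping
times $S$,
\begin{equation}\label{e:mom}
\E\big[|Z_S|^a\wedge|Z_S|^\gamma\big]\le C\,\E[S].
\end{equation}
For all stopping times $S$ and all $\lambda>0$,
\begin{equation}\label{e:esc}
\P(S\ge\sigma_\lambda)\le C\lambda^{-\alpha}\,\E[S\wedge\sigma_\lambda].
\end{equation}
\end{lemma}

\pf For $a=2$, apply Dynkin's formula to $(1+|y|^2)^{\gamma/2}-1$. This function is
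comparable to $|y|^2\wedge|y|^\gamma$ and has a bounded fractional Laplacian. For
$\alpha<a\le1$, the process $Z$ is the sum of its jumps, and $|y|^a\wedge|y|^\gamma$
is subadditive and integrable against the L\'evy measure. The compensation formula
then gives \eqref{e:mom}. For \eqref{e:esc} we may take $\lambda=1$. Put
$S':=S\wedge\sigma_1$. On $\{S\ge\sigma_1\}$ we have
$S'+|Z_{S'}|^2\wedge|Z_{S'}|^\gamma\ge1$, so \eqref{e:mom} applies. \qed

In particular, $\P(\sup_{u\le s}|Z_u|\ge\lambda)\le Cs\lambda^{-\alpha}$.

\begin{lemma}\label{l:int}
Let $\zeta$ be the exit time of $Y$ from $Q_1$. Suppose that
$|F(t,x,v)|\le(1+|v|)^{\gamma_0}$ and $|h|\le1$, and set
$u(y):=\E_y[F(Y_\zeta)+\int_0^\zeta h(Y_s)ds]$. Then
$|u(y)-u(0)|\le C\,\dd(0,y)^{\gamma_0}$ for $y\in Q_1$.
\end{lemma}

\pf By the L\'evy system,
$\E_y[F(Y_\zeta);|V_\zeta|>2]=\E_y\int_0^\zeta h_1(Y_s)ds$ for $y\in Q_1$, where $h_1$
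is bounded because $\gamma_0<\alpha$. So we may assume that $F$ is bounded. Then $u$
is bounded on $\R^{1+2d}$. By the Markov property, $\varphi_s:=u-P_su$ satisfies
$$
|\varphi_s(y)|\le Cs+C\,\P_y(\zeta\le s)\le Cs,\qquad y\in Q_{1/2}.
$$
For $y\in Q_{1/4}$ we have $\P_y(Y_s\notin Q_{1/2})\le Cs$, and therefore
$|P_s\varphi_s(y)|\le Cs$. With $s_j:=2^{-j}$, telescoping gives
$u=P_1u+\sum_{j\ge1}P_{s_j}\varphi_{s_j}$ on $Q_{1/4}$. Let $y,y'\in Q_{1/4}$ have the
same time coordinate and put $\rho:=\dd(y,y')$. By \eqref{e:tv},
$$
|u(y)-u(y')|\le C\rho+C\sum_{j\ge1}s_j\wedge(\rho s_j^{-1/\alpha})
\le C\rho^{\alpha/(1+\alpha)}\le C\rho^{\gamma_0}.
$$
Now let $y,y'\in Q_{1/8}$, and suppose that the time coordinate of $y$ exceeds that
of $y'$ by $s>0$. Then $s\le\rho^\alpha$, and the previous estimate gives
$$
|u(y)-u(y')|\le|\varphi_s(y)|+C\,\P_y(Y_s\notin Q_{1/4})
+C\,\E_y\,\dd(y',Y_s)^{\gamma_0}\le C\rho^{\gamma_0},
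$$
because $\E_y\dd(y,Y_s)^{\gamma_0}=Cs^{\gamma_0/\alpha}$. Outside $Q_{1/8}$ the
assertion follows from the boundedness of $u$. \qed

\begin{lemma}\label{l:rep}
Let $z=(t,x,v)$ with $x\in D$. Then $\E_z\tau\le C(\alpha,D)$, and
$(X_\tau,V_\tau)\in\Gamma_-$ a.s. If $f$ is a solution, $0<t_1<t$, and
$S\le\tau\wedge t_1$ is a stopping time, then
\begin{equation}\label{e:rep}
f(z)=\E_z\Big[f(Y_S)+\int_0^Sh(Y_s)\,ds\Big].
\end{equation}
\end{lemma}

\pf The law of $\int_0^1Z_udu$ has unbounded support, so $\sup_z\P_z(X_1\in D)<1$.
This bounds $\E_z\tau$. Since $X$ is continuous, $\tau$ is predictable. Hence
$V_\tau=V_{\tau-}$, and so $V_\tau\cdot\n(X_\tau)\le0$.

To exclude $\Gamma_0$, start the process at a point of $\Gamma_0$ with $|v|\le R$.
For small $\eps$ the event $\{\sup_{s\le\eps^2}|Z_s|\le\eps\}$ has probability at
least $c$. On this event $(X,V)$ stays for a time $\eps^2$ in the set
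$$
\{|v|\le R+1,\ |v\cdot\n(x)|\le C\eps,\ |\delta(x)|\le C\eps^3\},
$$
whose measure is at most $C\eps^4$. From any starting point, the density of
$(X_s,V_s)$ is bounded for $s\ge s_0>0$. By the strong Markov property, the
probability of hitting $\Gamma_0\cap\{|v|\le R\}$ during $[s_0,s_1]$ is at most
$C\eps^2$. Hence it is zero.

For \eqref{e:rep}, extend $f$ and $h$ by zero. Put
$f_\eps(y):=\int\chi_\eps(y')f(y'\circ y)dy'$, where $\chi_\eps$ is a mollifier, and
define $h_\eps$ in the same way. These functions are smooth and bounded. Let $D'$
be open and relatively compact in $D$. For small $\eps$, Galilean invariance shows
that $f_\eps$ solves the equation with source $h_\eps$ on
$[t-t_1,t]\times D'\times\R^d$. It\^o's formula gives \eqref{e:rep} for
$(f_\eps,h_\eps)$, with $S$ stopped when $X$ leaves $D'$. Now let $\eps\to0$, using
the continuity of $f$ and the absolute continuity of the occupation measure of $Y$.
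Finally let $D'\uparrow D$, using quasi-left continuity and the continuity of $f$ at
$\Gamma_-$. \qed

\begin{lemma}\label{l:u}
The function $u_D(x,v):=\E_{(0,x,v)}\tau$ is a solution with $h=1$ and $g=0$. For
every $\lambda>0$,
\begin{equation}\label{e:u}
\E_z[\sigma_\lambda\wedge\tau]\le u_D(x,v)\le C(\lambda)\,\E_z[\sigma_\lambda\wedge\tau].
\end{equation}
\end{lemma}

\pf The strong Markov property gives
$u_D\le\E[\sigma_\lambda\wedge\tau]+\|u_D\|_\infty\P(\tau\ge\sigma_\lambda)$, so
\eqref{e:u} follows from \eqref{e:esc}. Continuity in $D\times\R^d$ follows from
Lemma \ref{l:int}.

Let $(x,v)\to(x_0,v_0)\in\Gamma_-$ and put $w_0:=v_0\cdot\n(x_0)<0$. For a small
fixed $\lambda$ we have $\frac{d}{ds}\delta(X_s)\le w_0/2$ before $\sigma_\lambda$.
Hence $\sigma_\lambda\wedge\tau\le2\delta(x)/|w_0|$, and $u_D(x,v)\to0$.

Extend $u_D$ by zero. Locally uniformly in $D\times\R^d$, for small $s$,
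$$
\P(\tau\le s)\le\P\big(\sup\nolimits_{u\le s}|Z_u|\ge c/s\big)=O(s^{1+\alpha}).
$$
Therefore $s^{-1}(P_su_D-u_D)\to-1$ locally uniformly. Pairing with a test function
and passing to the dual semigroup gives the equation. \qed

By \eqref{e:rep}, $u_D$ is the only time-independent solution with these data.

\section{Analysis on the half-space}

Throughout Sections 3 and 4, $b$ is any real number if $\alpha=1$, and $b=0$
otherwise. Constants are uniform for $b$ in bounded sets. On $\{(\xi,w):\xi>0\}$
consider the operator
$$
\K_b:=w\,\partial_\xi+b\,\partial_w-(-\partial_w^2)^{\alpha/2}.
$$
We say that $H$ has \emph{degree} $p$ if
$H(\lambda^{1+\alpha}\xi,\lambda w)=\lambda^pH(\xi,w)$, and we abbreviate
$r(\xi,w)$ to $r$.

\begin{thm}\label{t:H}
Let $\gamma=\gamma_b$. There is a continuous function $H=H_b$ of degree $\gamma$ on
$[0,\infty)\times\R$ which is smooth for $\xi>0$ and satisfies there
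\begin{equation}\label{e:H}
\K_bH=0,\qquad H\asymp\Theta_\gamma,\qquad|\partial_wH|\le Cr^{\gamma-1}.
\end{equation}
\end{thm}

\pf \emph{Step 1: a family of solutions.} Let $0<p\le\gamma$, so that
$p<\alpha\wedge1$. Put
$$
\nu:=\frac{\alpha-p}{1+\alpha},\qquad A:=\frac{1+ib}{1+\alpha},\qquad
\Phi(y):={\rm Im}\Big[e^{i\pi\nu/2}\int_0^\infty
\theta^{\nu-1}e^{-i\theta y-A\theta^\alpha}d\theta\Big].
$$
The number $\nu$ stays in a compact subset of $(0,1)$. Rotate the ray of
integration to $\arg\theta=-\eps_0\,{\rm sgn}\,y$, with $\eps_0$ small. This gives,
uniformly in $p$,
\begin{equation}\label{e:Phi}
|\Phi^{(j)}(y)|\le C_j(1+|y|)^{-\nu-j},\qquad j\ge0.
\end{equation}
Dominated convergence on the rotated ray gives
$y^\nu\Phi(y)\to{\rm Im}[e^{i\pi\nu/2}\Gamma(\nu)i^{-\nu}]=0$ as $y\to+\infty$. Also
$$
\Phi(0)=\alpha^{-1}\Gamma(\nu/\alpha)|A|^{-\nu/\alpha}
\sin\big(\nu(\tfrac\pi2-\arctan b)\big)\ge c.
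$$
With $s_t:=t^{1+1/\alpha}$, so that $s_t^{-\nu}=t^{p/\alpha-1}$, define
\begin{align*}
U_t(\xi,w)&:=s_t^{-\nu}\Phi\Big(\frac{\xi+wt}{s_t}\Big)
={\rm Im}\Big[e^{i\pi\nu/2}\int_0^\infty\theta^{\nu-1}
e^{-i\theta(\xi+wt)-A\theta^\alpha t^{1+\alpha}}d\theta\Big],\\
H^{(p)}(\xi,w)&:=\int_0^\infty\big(U_t(0,0)-U_t(\xi,w)\big)\,dt.
\end{align*}
The last integrand is bounded by $Ct^{p/\alpha-1}(1\wedge rt^{-1/\alpha})$. Hence
$H^{(p)}$ has degree $p$ and is jointly continuous in $(b,p,\xi,w)$. By
\eqref{e:Phi},
\begin{equation}\label{e:dU}
|\partial_\xi^j\partial_w^kU_t|\le Ct^k(s_t+|\xi+wt|)^{-\nu-j-k}.
\end{equation}
For $j+k\ge1$ the right side is integrable in $t$, locally uniformly in $\{\xi>0\}$.
So $H^{(p)}$ is smooth there.

The Fourier formula shows that $\partial_tU_t=\K_bU_t$. If the integral defining
$H^{(p)}$ is restricted to $[1/m,m]$, then $\K_b$ maps it to $U_{1/m}-U_m$. This
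tends to $0$ for $\xi>0$, because $y^\nu\Phi(y)\to0$ at $+\infty$. The restricted
integrals converge in $C^2_{\rm loc}(\{\xi>0\})$ and are bounded by $C(p)r^p$, where
$p<\alpha$. Hence $\K_bH^{(p)}=0$.

\emph{Step 2: boundary values.} At $\xi=0$, substitute $\theta=u/t$ and integrate
first in $t$. The double integral converges absolutely, and
\begin{align*}
H^{(p)}(0,\pm1)
&=\Gamma(1-\nu)\,{\rm Im}\Big[e^{i\pi\nu/2}A^{\nu-1}
\int_0^\infty\frac{1-e^{\mp iu}}{u^{1+p}}\,du\Big]
=\frac{\Gamma(1-\nu)\Gamma(1-p)}{p\,|A|^{1-\nu}}\,\sin\varphi_\pm(p),\\
\varphi_\pm(p)&:=\frac{\pi\nu}2-(1-\nu)\arctan b\pm\frac{\pi p}2 .
\end{align*}
Both $\varphi_\pm$ are affine in $p$, and $\varphi_+(0)=\varphi_-(0)\in(0,\pi/2)$. The
definition of $\gamma_b$ says precisely that $\varphi_-(\gamma)=0$, and then
$\varphi_+(\gamma)=\pi\gamma$. Therefore
\begin{equation}\label{e:bv}
H^{(p)}(0,1)>0\ \ (p\le\gamma),\qquad H^{(p)}(0,-1)>0\ \ (p<\gamma),\qquad
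H^{(\gamma)}(0,-1)=0.
\end{equation}
We take $H:=H^{(\gamma)}$.

\emph{Step 3: positivity.} Let $\Sigma:=\{\xi\ge0,\ r=1\}$. On $\Sigma$ we have
$\int_0^1|U_t|dt\le C\int_0^1|\xi+wt|^{-\nu}dt\le C$, and the part of $H^{(p)}$ coming
from $t\ge1$ is bounded. Both bounds are uniform in $p$. Thus
$H^{(p)}\ge\alpha\Phi(0)/p-C>0$ on $\Sigma$ for small $p$.

Let $q\le\gamma$ be the largest number such that $H^{(p)}>0$ on $\Sigma$ for all
$p<q$. Then $H^{(q)}\ge0$. Suppose that $H^{(q)}$ vanishes at a point with $\xi>0$.
Its gradient vanishes there too, so the equation forces $H^{(q)}(\xi,\cdot)\equiv0$.
This is impossible, since $w^{-q}H^{(q)}(\xi,w)\to H^{(q)}(0,1)>0$ as $w\to\infty$.
So $H^{(q)}>0$ for $\xi>0$. If $q<\gamma$, then \eqref{e:bv} makes $H^{(q)}$ positive
on all of the compact set $\Sigma$, which contradicts the maximality of $q$. Hence
$q=\gamma$, and $H>0$ on $\Sigma\setminus\{(0,-1)\}$.

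\emph{Step 4: the two-sided bound.} By homogeneity and Step 3, it remains to show
that $H(\xi,-1)\asymp\xi$ when $0<\xi\le1$ and $8|b|\xi\le1$. Let $L$ be a coordinate
of $Z$, and put $\omega_t:=-1+bt+L_t$ and $\xi_t:=\xi+\int_0^t\omega_sds$. Let $S$ be
the first time at which $\xi_t=0$ or $|L_t|\ge1/4$.

Before time $S\wedge2\xi$ we have $\omega_t\in[-3/2,-1/2]$. So $S\le2\xi$, and
$S\ge2\xi/3$ on the event $\{\sup_{t\le1}|L_t|<1/4\}$. Thus $\E S\asymp\xi$. Apply
Dynkin's formula up to the time when $\xi_t\le1/m$, and let $m\to\infty$. Quasi-left
continuity and the integrability of $\sup_{t\le2}|L_t|^\gamma$ give
$H(\xi,-1)=\E H(\xi_S,\omega_S)$.

On $\{|L_S|<1/4\}$ we have $H(\xi_S,\omega_S)=0$, so \eqref{e:mom} gives
$H(\xi,-1)\le C\,\E S$. On $\{L_S\in[3,4]\}$ we have $H(\xi_S,\omega_S)\ge c$. By the
L\'evy system this event has probability at least $c\,\E S$, which gives the lower
bound.

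\emph{Step 5: the gradient bound.} By \eqref{e:dU} and homogeneity, it suffices to
bound $\int_0^1t(s_t+|\xi+wt|)^{-1-\nu}dt$ on $\Sigma$. Where $|\xi+wt|\ge t/4$, the
integrand is at most $Ct^{-\nu}$. The remaining set is empty unless $w<-1/2$. In
that case it lies in $(2t_0/3,2t_0)$, where $t_0:=\xi/|w|\le2$, and it contributes at
most
$$
Ct_0\int_\R(s_{t_0}+|u|)^{-1-\nu}du\le Ct_0^{\gamma/\alpha}\le C .
$$
\qed

Since $r\ge|w|$, the gradient bound implies
\begin{equation}\label{e:Hhol}
|H(\xi,w)-H(\xi,w')|\le C|w-w'|^\gamma.
\end{equation}
The corrected test functions will be built from
$\psi(u):=\int_0^u(1+s^\eps)^{-1}ds$, where $0<\eps<1$. This function is concave,
$0\le\psi(u)\le u$, and $u-\psi(u)\asymp u^{1+\eps}$ for small $u$.

\begin{lemma}\label{l:conc}
For every $\Lambda\ge1$ there is $c>0$ such that, for $\xi>0$ and $r\le\Lambda$,
$$
\K_b\,\psi(H)\le-c\,r^{(1+\eps)\gamma-\alpha},\qquad
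\K_b\,H^{1-\eps}\le-c\,H^{-\eps}r^{\gamma-\alpha}.
$$
\end{lemma}

\pf Write $\widetilde H:=H(\xi,w+u)$, and let $G$ be either of the two concave
functions. Since $\K_bH=0$,
$$
\K_bG(H)=-c_\alpha\int_\R\big[G(H)+G'(H)(\widetilde H-H)-G(\widetilde H)\big]
\frac{du}{|u|^{1+\alpha}},
$$
and the bracket is non-negative. By \eqref{e:H} there is a constant $M$ such that
$\widetilde H\ge2H$ and $\widetilde H\asymp r^\gamma$ for $u\in[Mr,2Mr]$. Consider such
$u$. For $G=\psi$ the bracket is at least
$\int_{\widetilde H/2}^{\widetilde H}(\widetilde H-s)|\psi''(s)|ds\ge c\,r^{(1+\eps)\gamma}$.
For $G(s)=s^{1-\eps}$, put $y:=\widetilde H/H\ge2$. The bracket is then
$$
H^{1-\eps}\big(1+(1-\eps)(y-1)-y^{1-\eps}\big)\ge c\,H^{1-\eps}y\ge c\,H^{-\eps}r^\gamma.
$$
Integration over $[Mr,2Mr]$ finishes the proof. \qed

\section{Analysis near a curved boundary}

We first work at unit scale. Let $n_t$ be a continuous adapted unit vector and
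$\kappa_t$ a progressively measurable real process. Let $\xi_0>0$, and for
$t\le\sigma_1$ put
\begin{equation}\label{e:sys}
\xi_t=\xi_0+\int_0^t\omega_s\,ds,\qquad
\omega_t=\omega_0+\int_0^t\kappa_s\,ds+\int_0^tn_s\cdot dZ_s .
\end{equation}
Let $T:=\sigma_1\wedge\inf\{t:\xi_t=0\}$.

\begin{lemma}\label{l:key}
For every $\Lambda\ge1$ there are $\eta,c,C>0$ with the following property. Suppose
that $|b|\le\Lambda$, that $r(\xi_t,\omega_t)\le\Lambda$ for $t<T$, and that for $t<T$
\begin{equation}\label{e:kap}
|\kappa_t-b|\le\begin{cases}
\eta&\text{if }\alpha>1,\\
\eta\,(|Z_t|+t)&\text{if }\alpha=1,\\
\eta\,|Z_t|^2&\text{if }\alpha<1.\end{cases}
\end{equation}
Then $\E T\ge c\,H_b(\xi_0,\omega_0)$. If $\alpha\ge1$, or if $\kappa\equiv0$, then also
$\E T\le C\,H_b(\xi_0,\omega_0)$.
\end{lemma}

\pf Let $\gamma=\gamma_b$, $H(t):=H_b(\xi_t,\omega_t)$ and $r=r(\xi_t,\omega_t)$. If
$\alpha\ge1$, put $a:=2$. If $\alpha<1$, choose $a\in(\alpha,1)$ with
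$2\gamma/a>1-\alpha$. This is possible because $2\gamma/\alpha=2/(2+\alpha)>1-\alpha$.
Fix $\eps\in(0,1/2]$ such that $(1+\eps)\gamma<\alpha$ and
$$
\eps\gamma\le\alpha-1\ \text{ if }\alpha>1,\qquad
\eps\gamma\le2\gamma/a+\alpha-1\ \text{ if }\alpha<1.
$$
Put $B:=r^{(1+\eps)\gamma-\alpha}$. Before $T$ we have $B\ge c$.

For every unit vector $n$, the projection $n\cdot Z$ is the standard symmetric
stable process. Hence, by It\^o's formula, the drift of $F(\xi_t,\omega_t)$ is
\begin{equation}\label{e:drift}
\K_bF+(\kappa_t-b)\,\partial_wF .
\end{equation}
The test functions below are smooth for $\xi>0$. Up to time $T$ they are dominated
by the integrable variable $C(1+\sup_{t\le1}|Z_t|)^\gamma$. So we may apply optional
stopping when $\xi_t\le1/m$ and then let $m\to\infty$, as in Step 4 above.

\emph{Lower bound.} Let $m_t:=t+|Z_t|^a\wedge|Z_t|^\gamma$ and
$$
S:=T\wedge\inf\{t:H(t)\le m_t\}.
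$$
For $t<S$ we have $|Z_t|<1$ and $m_t\le Cr^\gamma$. This gives
$|Z_t|+t\le Cr^{\gamma/2}$ if $\alpha=1$, and $|Z_t|^2\le Cr^{2\gamma/a}$ if $\alpha<1$.
By \eqref{e:kap} and the choice of $\eps$, in all three cases
\begin{equation}\label{e:err}
|\kappa_t-b|\,r^{\gamma-1}\le C\eta B,\qquad t<S.
\end{equation}
By \eqref{e:H}, \eqref{e:drift} and Lemma \ref{l:conc}, the drift of $2H-\psi(H)$
before $S$ is at least $(c-C\eta)B$. This is non-negative for small $\eta$. Since
$u\le2u-\psi(u)\le2u$, we get $H(0)\le2\,\E H(S)$.

We claim that $H(S)\le Cm_S$. If $S<T$, this follows from right continuity. If
$S=T<\sigma_1$, then $\xi_T=0$ and, by quasi-left continuity,
$\omega_T=\omega_{T-}\le0$, so $H(S)=0$. If $S=\sigma_1$, then $m_S\ge1$ and
$H(S)\le C(1+|Z_S|)^\gamma\le Cm_S$. This proves the claim. Now \eqref{e:mom} gives
$H(0)\le C\,\E S\le C\,\E T$.

\emph{Upper bound.} If $\alpha>1$, or if $\alpha<1$ and $\kappa\equiv0$, then
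\eqref{e:err} holds for all $t<T$. The drift of $\psi(H)$ is then at most
$-(c-C\eta)B\le-c'$. Hence $c'\,\E T\le\psi(H(0))\le H(0)$.

Let $\alpha=1$. Put $\mu_t:=t^2+|Z_t|^2/(1+|Z_t|^2)$, so that
$|\kappa_t-b|\le2\eta\sqrt{\mu_t}$ before $T$. We use the test process
$$
F_t:=\psi(H(t))+\eta\,\mu_t\,H(t)^{1-\eps}.
$$
By \eqref{e:drift} and Lemma \ref{l:conc}, for small $\eta$ the drift of $H^{1-\eps}$ is
at most
$$
-(c-C\eta)H^{-\eps}r^{\gamma-1}\le-c'\,r^{(1-\eps)\gamma-1}.
$$
The drift of $\mu$ is bounded, and so is $H^{1-\eps}$ before $T$. By \eqref{e:Hhol},
the common jumps of $\mu$ and $H^{1-\eps}$ contribute to the drift of their product
at most
$$
C\int_{\R^d}(|y|\wedge1)\,|y|^{(1-\eps)\gamma}\,|y|^{-d-1}dy<\infty .
$$
Altogether, the drift of $F$ is at most
$$
-cB+C\eta\sqrt\mu\,r^{\gamma-1}-c'\eta\,\mu\,r^{(1-\eps)\gamma-1}+C\eta .
$$
The quantity $\sqrt\mu\,r^{\gamma-1}$ is the geometric mean of $B$ and
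$\mu\,r^{(1-\eps)\gamma-1}$. So the two middle terms add up to at most $C\eta B$. For
small $\eta$ the drift is therefore below a negative constant. Since $F\ge0$ and
$F_0=\psi(H(0))\le H(0)$, the upper bound follows. \qed

Next let $\ell$ be a $C^3$ function on a ball $B(x,\rho_0)$ with $\ell(x)>0$ and
$|\nabla\ell|=1$. Assume that its second and third derivatives are bounded by $L$.
Put
$$
w_t:=-V_t\cdot\nabla\ell(X_t),\qquad w:=-v\cdot\nabla\ell(x),\qquad
\tau_\ell:=\inf\{t:\ell(X_t)=0\}.
$$
If $\alpha=1$, let $b:=v\cdot\nabla^2\ell(x)v$. While $X$ stays in the ball,
integration by parts gives
\begin{equation}\label{e:normal}
d\,\ell(X_t)=w_t\,dt,\qquad
dw_t=V_t\cdot\nabla^2\ell(X_t)V_t\,dt-\nabla\ell(X_t)\cdot dZ_t .
\end{equation}
Let $|v|\le R$, $\lambda\le1$ and $(R+1)\lambda^\alpha<\rho_0$. Then $X$ stays in the
ball up to time $\sigma_\lambda$. Moreover
$|w_t-w|\le|Z_t|+|v|\,|\nabla\ell(X_t)-\nabla\ell(x)|$. If $\alpha\ge1$, or $\ell$ is
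affine, or $v=0$, it follows that
\begin{equation}\label{e:w}
|w_t-w|\le C_0\lambda\quad\text{for }t<\sigma_\lambda,\qquad C_0:=1+LR(R+1).
\end{equation}

\begin{prop}\label{p:exit}
Given $\rho_0,L,R$ and $M\ge1$, there is $\lambda_0>0$ with the following property.
Let $\lambda\le\lambda_0$, $|v|\le R$ and $r(\ell(x),w)\le M\lambda$. If $\alpha\ge1$ or
$\ell$ is affine, then
$$
\E_z[\sigma_\lambda\wedge\tau_\ell]\asymp
\lambda^{\alpha-\gamma_b}\,\Theta_{\gamma_b}(\ell(x),w).
$$
If $v=0$, the lower bound holds for all $\alpha$. The constants depend only on
$d,\alpha,\rho_0,L,R,M$.
\end{prop}

\pf By \eqref{e:normal}, the processes
$\xi_s:=\lambda^{-1-\alpha}\ell(X_{\lambda^\alpha s})$ and
$\omega_s:=\lambda^{-1}w_{\lambda^\alpha s}$ satisfy \eqref{e:sys}. The driving process is
$\widetilde Z_s:=\lambda^{-1}Z_{\lambda^\alpha s}$, and
$$
\kappa_s=\lambda^{\alpha-1}\,V_{\lambda^\alpha s}\cdot
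\nabla^2\ell(X_{\lambda^\alpha s})V_{\lambda^\alpha s}.
$$
By \eqref{e:w}, $r(\xi_s,\omega_s)\le\Lambda$ before $T$, with $\Lambda$ independent of
$\lambda$. If $\alpha>1$, then $|\kappa_s|\le C\lambda^{\alpha-1}$. If $\alpha=1$, then
$|\kappa_s-b|\le C\lambda(|\widetilde Z_s|+s)$. If $\ell$ is affine, then
$\kappa\equiv0$. If $v=0$, then $|\kappa_s|\le L\lambda^{1+\alpha}|\widetilde Z_s|^2$. In
each case \eqref{e:kap} holds for small $\lambda$. The assertion follows from Lemma
\ref{l:key}, \eqref{e:H} and homogeneity. \qed

For the rest of this section and in Section 5, assume the hypotheses of Theorem
\ref{t:main}, and let $\gamma$ be the exponent given there. Fix $R_1>R$. In case (ii),
choose it so that $\gamma\le\gamma_{k_DR_1^2}$. In both cases $\gamma\le\gamma_0$. Let
$$
\mathcal G:=\R\times\overline{\Gamma_-}
=\{(t,x,v):x\in\partial D,\ v\cdot\n(x)\le0\}.
$$

\begin{lemma}\label{l:escape}
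There is $\lambda_0\in(0,1]$ with the following property. Let $z_0\in\mathcal G$, and
let $z=(t,x,v)$ with $x\in D$ and $|v|\le R_1$. If
$\rho:=\dd(z_0,z)\le\lambda\le\lambda_0$, then
$$
\lambda^{-\alpha}\,\E_z[\sigma_\lambda\wedge\tau]+\P_z(\tau\ge\sigma_\lambda)
\le C(\rho/\lambda)^\gamma .
$$
\end{lemma}

\pf By \eqref{e:esc}, it is enough to bound the first term. Write
$z_0=(t_0,x_0,v_0)$. In case (i), let $\ell$ be the signed distance to the tangent
plane at $x_0$ if $D$ is convex. Otherwise let $\ell$ be the signed distance to an
exterior tangent sphere at $x_0$ of fixed radius. In case (ii) let $\ell:=\delta$.

In all cases $\ell>0$ in $D$, $\ell(x_0)=0$ and $\nabla\ell(x_0)=-\n(x_0)$. Thus
$\tau\le\tau_\ell$. Also, either $\alpha\ge1$ or $\ell$ is affine.

Moreover $\gamma_b\ge\gamma$. In case (i) this holds because $b=0$. In case (ii) the
eigenvalues of $\nabla^2\delta(x)$ are $k_i/(1+k_i\delta(x))\le k_i$, where the $k_i$ are
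the eigenvalues at the nearest boundary point. So $b\le k_DR_1^2$.

Let $\bar w:=v_0\cdot\n(x_0)\le0$. We have $|x-x_0-(t-t_0)v_0|\le\rho^{1+\alpha}$, and
hence $|x-x_0|\le C\rho^\alpha$. Taylor's formula gives
$$
|w-\bar w|\le\rho+CL\rho^\alpha,\qquad
\ell(x)\le\rho^\alpha|\bar w|+\rho^{1+\alpha}+CL\rho^{2\alpha},
$$
with $L=0$ if $\alpha<1$. Therefore
\begin{equation}\label{e:taylor}
w\le C\rho,\qquad\ell(x)\le C\rho^\alpha(\rho+|w|).
\end{equation}

Suppose first that $w\le-2C_0\lambda$. By \eqref{e:w}, $w_s\le w/2$ before
$\sigma_\lambda$. So
$$
\sigma_\lambda\wedge\tau_\ell\le2\ell(x)/|w|\le C\rho^\alpha
\le C\lambda^\alpha(\rho/\lambda)^\gamma.
$$

Suppose next that $w>-2C_0\lambda$. By \eqref{e:taylor}, $r(\ell(x),w)\le M\lambda$ for
a constant $M$, so Proposition \ref{p:exit} applies. If $w\ge-\rho$, then
$r(\ell(x),w)\le C\rho$, and so $\Theta_{\gamma_b}(\ell(x),w)\le C\rho^{\gamma_b}$. If
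$w<-\rho$, then
$\Theta_{\gamma_b}(\ell(x),w)\le C\rho^\alpha|w|^{\gamma_b-\alpha}\le C\rho^{\gamma_b}$. In
either case
$$
\lambda^{-\alpha}\,\E_z[\sigma_\lambda\wedge\tau_\ell]
\le C(\rho/\lambda)^{\gamma_b}\le C(\rho/\lambda)^\gamma .
$$
\qed

\section{Pointwise estimate and H\"older regularity}

Let $f$ be a solution with $\|f\|_\infty+\|h\|_\infty+[g]_\beta\le1$, and extend $g$ by
continuity to $(0,\infty)\times\overline{\Gamma_-}$. Decrease the number $\lambda_0$ of
Lemma \ref{l:escape} so that $\lambda_0^\alpha\le1/4$ and $R+2\lambda_0\le R_1$.

\begin{lemma}\label{l:point}
Let $z_0=(t_0,x_0,v_0)\in\mathcal G$ with $t_0\ge3/4$ and $|v_0|\le R+\lambda_0$. Then
$|f(z)-g(z_0)|\le C\,\dd(z_0,z)^\gamma$ for every $z$ in the domain of $f$.
\end{lemma}

\pf Let $z=(t,x,v)$ and $\rho:=\dd(z_0,z)$. The assertion is clear if
$\rho>\lambda_0$ or $(x,v)\in\Gamma_-$. Otherwise $x\in D$, $t\ge1/2$ and $|v|\le R_1$.
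Put $\lambda_j:=2^{-j}\lambda_0$, and let $J$ be the largest index with
$\lambda_J\ge\rho$.

For $j\le J$, on the event $\{\tau<\sigma_{\lambda_j}\}$ we have
$\dd(z_0,Y_\tau)\le C\lambda_j$, and so $|f(Y_\tau)-g(z_0)|\le C\lambda_j^\beta$. Apply
\eqref{e:rep} with $S=\sigma_{\lambda_0}\wedge\tau$, and then Lemma \ref{l:escape}:
\begin{align*}
|f(z)-g(z_0)|&\le\E_zS+2\,\P_z(\tau\ge\sigma_{\lambda_0})
+C\sum_{j=0}^{J-1}\lambda_j^\beta\,\P_z(\tau\ge\sigma_{\lambda_{j+1}})+C\lambda_J^\beta\\
&\le C\rho^\gamma\Big(1+\sum_{j\ge0}\lambda_j^{\beta-\gamma}\Big).
\end{align*}
The series converges because $\beta>\gamma$. \qed

\noindent{\bf Proof of Theorem \ref{t:main}.}
Let $z=(t,x,v)$ and $z'$ be as in the statement. Put
$$
\lambda:=\frac{\lambda_0}2\wedge\inf_{y\in\mathcal G}\dd(z,y)>0 .
$$
If $\lambda<\lambda_0/2$, choose $z_0\in\mathcal G$ with $\dd(z,z_0)\le2\lambda$ and put
$c_0:=g(z_0)$. Otherwise put $c_0:=0$. By Lemma \ref{l:point} in the first case, and
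trivially in the second,
\begin{equation}\label{e:growth}
|f(y)-c_0|\le C\big(\lambda+\dd(z,y)\big)^\gamma
\qquad\text{for all $y$ in the domain of }f.
\end{equation}
This proves the theorem when $z'\notin Q_\lambda(z)$.

Let $z'\in Q_\lambda(z)$, and let $\zeta$ be the exit time of $Y$ from $Q_\lambda(z)$.
This set may contain points whose position is outside $D$, but it does not meet
$\mathcal G$. Since $Y_\tau\in\mathcal G$, we have $\zeta\le\tau$ under both $\P_z$ and
$\P_{z'}$. Extend $F:=f-c_0$ and $h$ by zero. By \eqref{e:rep},
$$
f(y)-c_0=\E_y\Big[F(Y_\zeta)+\int_0^\zeta h(Y_s)\,ds\Big],\qquad y\in\{z,z'\}.
$$
The right side is defined for every $y\in Q_\lambda(z)$. Only the velocity jumps, so we
may set $F=0$ wherever time and position lie outside the closure of their range in
$Q_\lambda(z)$. Then \eqref{e:growth} gives
$|F(t',x',v')|\le C(\lambda+|v'-v|)^\gamma$ everywhere. After a Galilean translation and
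a dilation, Lemma \ref{l:int} yields
$$
|f(z)-f(z')|\le C(\lambda^\gamma+\lambda^\alpha)
\Big(\frac{\dd(z,z')}\lambda\Big)^{\gamma_0}\le C\,\dd(z,z')^\gamma,
$$
since $\gamma\le\gamma_0<\alpha$. \qed

\section{Counterexample}

In this section $\alpha<1$ and $D$ is $C^3$. We use \eqref{e:normal} with
$\ell=\delta$. The process $Z$ is the sum of its jumps, and its variation
$J_t:=\sum_{s\le t}|Z_s-Z_{s-}|$ is a subordinator without drift. Hence
$J_t/t\to0$ a.s.\ as $t\to0$; see \cite[Chapter III]{Ber}.

\medskip\noindent{\bf Proof of Theorem \ref{t:disc}.}
Let $\bar\kappa:=\kappa(x_0,v_0)>0$. For small $t_1$ the event
$$
E:=\{J_t\le\bar\kappa t/4\text{ for all }t\le t_1\}
$$
has probability at least $1/2$. Decrease $t_1$ if necessary, and take $(x,v)$ close to
$(x_0,v_0)$. Then on $E$ we have $\kappa(X_t,V_t)\ge\bar\kappa/2$ for $t\le t_1$.

Suppose that $x\in D$ and $w=v\cdot\n(x)\ge0$. On $E$, \eqref{e:normal} gives
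$$
w_t\ge w+\bar\kappa t/2-J_t\ge0,\qquad t\le t_1 .
$$
So $\delta(X_t)$ is non-decreasing on $[0,t_1]$, and $\tau>t_1$. Thus
$u_D(x,v)\ge t_1/2$ at all such points, and these points accumulate at $(x_0,v_0)$. On
the other hand, $u_D$ tends to $0$ at every point of $\Gamma_-$ by Lemma \ref{l:u}, and
$(x_0,v_0)\in\overline{\Gamma_-}$. Hence $u_D$ has no limit at $(x_0,v_0)$.

If $D$ is not convex, then $k_D>0$. Since $\nabla^2\delta\,\n=0$, the function $\kappa$
is then positive at some point of $\Gamma_0$. If $D$ is convex, $u_D$ extends
continuously by Theorem \ref{t:main}(i). \qed

\section{Proof of Theorem \ref{t:decay}}

For (a), let $\ell$ be the signed distance to a sphere of fixed radius which is tangent
to $\partial D$ from inside at the point nearest to $x$. We take $\ell$ positive inside
the sphere. Then $\ell(x)=\delta(x)$ and $\tau\ge\tau_\ell$. The lower bound of
Proposition \ref{p:exit}, with $v=0$ and $\lambda=\lambda_0$, gives the assertion.

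For (b) with $\alpha\ge1$, combine \eqref{e:u} with Proposition \ref{p:exit} for
$\ell=\delta$ and $\lambda=\lambda_0$.

It remains to treat $\alpha<1$ and $k:=-\kappa(x_0,v_0)>0$. Here the test function is a
multiple of the flight time under the constant force $-k$:
$$
G(\xi,w):=w+q,\qquad q:=\sqrt{w^2+2k\xi}.
$$
For $\xi>0$ we have $0\le\partial_wG=G/q\le2$ and
$$
w\,\partial_\xi G+\kappa\,\partial_wG=-k+(k+\kappa)\,G/q .
$$
Take $\lambda$ small and $(x,v)$ close to $(x_0,v_0)$. Then
$|\kappa(X_t,V_t)+k|\le k/4$ before $T:=\sigma_\lambda\wedge\tau$, so the last expression
lies in $[-3k/2,-k/2]$.

All jumps of $Z$ before $T$ are smaller than $2\lambda$. Let $J'_t$ be the sum of the
sizes of the jumps smaller than $2\lambda$ up to time $t$. Then
$\E J'_T=C\lambda^{1-\alpha}\,\E T$. With $G_t:=G(\delta(X_t),w_t)$, \eqref{e:normal}
gives, path by path,
$$
G_0-\tfrac32kT-2J'_T\ \le\ G_{T-}\ \le\ G_0-\tfrac12kT+2J'_T .
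$$
Since $G\ge0$, the right inequality gives $\E T\le CG_0$ once $\lambda$ is small. The
variable $G_{T-}$ is bounded, and it vanishes on $\{\tau<\sigma_\lambda\}$. So
$\E G_{T-}\le C\,\E T$ by \eqref{e:esc}, and the left inequality gives
$G_0\le C\,\E T$. By \eqref{e:u},
$u_D(x,v)\asymp G_0\asymp w+\sqrt{w^2+\delta(x)}$. \qed

\begin{remark}{\rm
The rates in Theorem \ref{t:decay} and the discontinuity in Theorem \ref{t:disc} are not
special to $u_D$. Let $f\ge0$ be a solution with $g=0$ and $h\ge0$. Let $t_0>0$ and
$(x_0,v_0)\in\Gamma_0$, and suppose that $f\ge c_0>0$ near $(t_0,x_0,v_1)$ for some
$v_1\ne v_0$. Then $f\asymp u_D$ near $(t_0,x_0,v_0)$.

Indeed, apply \eqref{e:rep} at $T=\sigma_\lambda\wedge\tau$ with $\lambda$ small. By
\eqref{e:esc}, $f\le C\,\E T$. By the L\'evy system,
$f\ge c_0\,\P(V_T\in B(v_1,\lambda))\ge c\,\E T$. Now use \eqref{e:u}.}
\end{remark}

\begin{thebibliography}{99}\small

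\bibitem{Ber} J. Bertoin, \emph{L\'evy Processes}. Cambridge University Press, 1996.

\bibitem{BBC} K. Bogdan, K. Burdzy and Z.-Q. Chen, Censored stable processes.
\emph{Probab. Theory Related Fields} {\bf127} (2003).

\bibitem{BGR} K. Bogdan, T. Grzywny and M. Ryznar, Barriers, exit time and survival
probability for unimodal L\'evy processes. \emph{Probab. Theory Related Fields}
{\bf162} (2015).

\bibitem{GJW} P. Groeneboom, G. Jongbloed and J. A. Wellner, Integrated Brownian motion,
conditioned to be positive. \emph{Ann. Probab.} {\bf27} (1999).

\bibitem{Gr} F. Grube, Boundary regularity and Hopf lemma for nondegenerate stable
operators. arXiv:2410.00829.

\bibitem{GR} F. Grube and X. Ros-Oton, Boundary regularity for general elliptic
operators of order $2s$. arXiv:2605.18711.

\bibitem{Guo} Y. Guo, Decay and continuity of the Boltzmann equation in bounded domains.
\emph{Arch. Ration. Mech. Anal.} {\bf197} (2010).

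\bibitem{HLW} C. Henderson, G. Lucertini and W. Wang, A kinetic Nash inequality and
precise boundary behavior of the kinetic Fokker--Planck equation. Preprint, 2024.

\bibitem{HJJ} H. J. Hwang, J. Jang and J. Jung, The Fokker--Planck equation with
absorbing boundary conditions in bounded domains. \emph{SIAM J. Math. Anal.} {\bf50}
(2018).

\bibitem{HJV} H. J. Hwang, J. Jang and J. J. L. Vel\'azquez, The Fokker--Planck equation
with absorbing boundary conditions. \emph{Arch. Ration. Mech. Anal.} {\bf214} (2014).

\bibitem{IS1} C. Imbert and L. Silvestre, The weak Harnack inequality for the Boltzmann
equation without cut-off. \emph{J. Eur. Math. Soc.} {\bf22} (2020).

\bibitem{IS2} C. Imbert and L. Silvestre, Regularity for the Boltzmann equation
conditional to macroscopic bounds. \emph{EMS Surv. Math. Sci.} {\bf7} (2020).

\bibitem{Kim} C. Kim, Formation and propagation of discontinuity for Boltzmann equation
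in non-convex domains. \emph{Comm. Math. Phys.} {\bf308} (2011).

\bibitem{KW} K. Kim and M. Weidner, Sharp regularity near the grazing set for kinetic
Fokker--Planck equations. Preprint, 2026.

\bibitem{KSV} P. Kim, R. Song and Z. Vondra\v cek, Potential theory of subordinate
Brownian motions with Gaussian components. \emph{Stochastic Process. Appl.} {\bf123}
(2013).

\bibitem{McK} H. P. McKean, A winding problem for a resonator driven by a white noise.
\emph{J. Math. Kyoto Univ.} {\bf2} (1963).

\bibitem{OS} Z. Ouyang and L. Silvestre, Conditional $L^\infty$ estimates for the
non-cutoff Boltzmann equation in a bounded domain. \emph{Arch. Ration. Mech. Anal.}
{\bf248} (2024).

\bibitem{PS} C. Profeta and T. Simon, Persistence of integrated stable processes.
\emph{Probab. Theory Related Fields} {\bf162} (2015).

\bibitem{PS2} C. Profeta and T. Simon, Windings of the stable Kolmogorov process.
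\emph{ALEA Lat. Am. J. Probab. Math. Stat.} {\bf12} (2015).

\bibitem{Si} L. Silvestre, H\"older estimates for kinetic Fokker--Planck equations up to
the boundary. \emph{Ars Inven. Anal.} (2022).

\bibitem{Zhu} Y. Zhu, Sharp boundary regularity properties for hypoelliptic kinetic
equations. Preprint, 2025.

\end{thebibliography}
\end{document}
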